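\documentclass[nopreprintline]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{defin}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\End}{\textup{End}}
\newcommand{\bb}{\bar b}

\begin{document}
\begin{frontmatter}
\title{Finitely generated prosolvable groups need not have the bounded
intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $D$ be a subgroup of index $n$ in a prosolvable group and assume that
  $D$ is an intersection of maximal subgroups. I.~de las Heras and A.~Lucchini
  asked whether, in a finitely generated group, these maximal subgroups can be
  chosen so that the product of their indices is at most $n^\eta$ for a fixed
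  $\eta$. We show that the answer is negative, already for a $2$-generated
  group of Fitting height three. In contrast, $\eta=3$ works for all groups of
  Fitting height two. We also prove that, up to constant factors, the best
  general exponent lies between $\sqrt{\log\log n}$ and $\log\log n$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
An open subgroup $D$ of a profinite (possibly finite) group $G$ is called a
maximal intersection if it is an intersection of maximal subgroups. It is an
$\eta$-intersection if there are maximal subgroups $M_1,\ldots,M_t$ of $G$ with
\[
D=M_1\cap\ldots\cap M_t\qquad\textrm{and}\qquad
|G:M_1|\cdots|G:M_t|\leq |G:D|^\eta .
\]
If a single $\eta$ serves for every maximal intersection in $G$, then $G$ is
said to have the bounded intersection property.

Maximal intersections arise in the study of random generation, because the
M\"obius function of the subgroup lattice vanishes on all other subgroups.
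A.~Mann \cite{mann1} proved that a finitely generated prosolvable group has
polynomially many maximal subgroups of index $n$, and A.~Lucchini \cite{luc}
proved the same for subgroups with non-zero M\"obius number. Mann \cite{mann2}
also asked which groups have polynomially many maximal intersections of
index $n$.

The bounded intersection property was introduced by I.~de las Heras and
A.~Lucchini \cite{HL} as an approach to this question: for a finitely generated
prosolvable group it implies the polynomial bound. They established the property
when the complemented chief factors have bounded dimension over their
endomorphism fields. This covers prosupersolvable groups and, more generally,
groups with pronilpotent derived subgroup. They left open whether it holds in
every finitely generated prosolvable group. We settle this problem.

\begin{thm}\label{thm:main}
  There is a $2$-generated pro-$\{2,3\}$ group, of Fitting height three and
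  derived length at most five, which does not have the bounded intersection
  property.
\end{thm}

In \cite{HL} the problem was translated into one about linear groups. Let
$H\leq GL(V)$ be a finite solvable irreducible group and let $F=\End_H(V)$. Then
$V$ is a $\gamma$-module if, for every $F$-subspace $U$, the pointwise
stabilizer $C_H(U)$ is the intersection of $C_H(U^*)$ with some maximal
subgroups of $H$, for a suitable subspace $U^*$ with $\dim_F U^*\leq\gamma$. The
question is whether one value of $\gamma$ works for all $H$ and $V$.

The case $U=V$ is governed by the base size of $H$, and here the evidence is
positive. Three vectors always suffice by a theorem of \'A.~Seress
\cite{seress}. If $(|H|,|V|)=1$ then two suffice, as was shown by T.~R.~Wolf
\cite{wolf2} for supersolvable groups and by Z.~Halasi and K.~Podoski \cite{HP}
for all groups. Theorem \ref{thm:main} comes from the different behaviour of
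proper subspaces.

\begin{thm}\label{thm:module}
  For every $\gamma$ there is a solvable, absolutely irreducible linear group
  over $\FF 3$ whose natural module is not a $\gamma$-module.
\end{thm}

For $n\geq 2$, let $\eta(n)$ be the least number $\eta$ such that every maximal
intersection of index at most $n$ in a finite solvable group is an
$\eta$-intersection. This function is unbounded, but it grows very slowly. All
logarithms are to the base $2$.

\begin{thm}\label{thm:growth}
  For every $n\geq 2$ we have
  \[
  \tfrac1{12}\sqrt{\log\log n}\;\leq\;\eta(n)\;\leq\;3+\tfrac{13}2\log\log n .
  \]
\end{thm}

We also enlarge the class of groups known to have the property. The first part
of the next theorem shows that the Fitting height in Theorem \ref{thm:main}
cannot be lowered.

\begin{thm}\label{thm:positive}
  Let $D$ be a maximal intersection in a prosolvable group $G$.
  \begin{enumerate}
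  \item If $G$ has Fitting height at most two, then $D$ is a $3$-intersection.
  \item If $G$ has derived length $d$, and $p$-length at most one for every
    prime $p$, then $D$ is a $d$-intersection.
  \end{enumerate}
\end{thm}

The paper is arranged as follows. Section \ref{sec:red} reduces the upper bounds
to a relative version of the base size of a linear group. This invariant is
estimated for arbitrary solvable groups in Section \ref{sec:solv} and for
coprime groups in Section \ref{sec:coprime}. Section \ref{sec:tensor} contains
the examples, which act on tensor powers of the natural module of $SL(2,3)$, and
proves Theorem \ref{thm:module}. The remaining theorems are deduced in the last
section.

\section{Reduction to linear groups}\label{sec:red}
Until the last section all groups and vector spaces are finite. Groups act on
the left.

\begin{defin}
  Let $H\leq GL(V)$. A subspace $U\leq V$ is closed if $U=C_V(K)$ for some
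  $K\leq H$. We write $\bb(H)$ for the least $b\geq 0$ such that every closed
  subspace $U$ contains vectors $u_1,\ldots,u_b$ with
  $C_H(u_1,\ldots,u_b)=C_H(U)$.
\end{defin}

Note that $U=C_V(C_H(U))$ if $U$ is closed. We use the standard facts on
primitive solvable groups. Such a group has the form $V\rtimes H$, where $V$ is
its unique minimal normal subgroup and $H$ acts faithfully and irreducibly on
$V$. All complements to $V$ are conjugate, that is, $H^1(H,V)=0$.

For a maximal subgroup $M$ of a solvable group $G$, let $V_M$ be the minimal
normal subgroup of the group induced by $G$ on the cosets of $M$, and let
$H_M=G/C_G(V_M)\leq GL(V_M)$. The next theorem is a form of the reduction of de
las Heras and Lucchini \cite{HL}. We prove it here because we need a hypothesis
which involves only the maximal subgroups containing $D$.

\begin{thm}\label{thm:red}
  Let $D$ be a maximal intersection in a solvable group $G$. If
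  $\bb(H_M)\leq\gamma$ for every maximal subgroup $M\geq D$, then $D$ is a
  $(\gamma+1)$-intersection.
\end{thm}
\begin{proof}
  We sort the maximal subgroups $M\geq D$ into types according to the
  isomorphism class of the $G$-module $V_M$. Fix a type $V$, and put $C=C_G(V)$
  and $F=\End_G(V)$. If $M$ has this type, then the action of $G$ on the cosets
  of $M$ is equivalent to an action $v\mapsto gv+\delta_M(g)$ on $V$. Here
  $\delta_M:G\to V$ is a cocycle and $M=\{g\,|\,\delta_M(g)=0\}$. The
  restriction of $\delta_M$ to $C$ is a non-zero $G$-equivariant homomorphism.

  Choose $M_1,\ldots,M_t$ of type $V$ such that the restrictions to $C$ of their
  cocycles $\delta_1,\ldots,\delta_t$ form an $F$-basis for the span of all
  these restrictions. Thus $t=t_V\geq 1$. Let $U=C_V(D)$, and choose
  $u_1,\ldots,u_b\in U$ with $b\leq\gamma$ and $C_G(u_1,\ldots,u_b)=C_G(U)$. The
  subgroups
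  \[
  M_j'=\{g\in G\,|\,gu_j+\delta_1(g)=u_j\}\qquad(1\leq j\leq b)
  \]
  are conjugate to $M_1$ and contain $D$.

  Let $M\geq D$ be any maximal subgroup of type $V$. For suitable
  $\lambda_i\in F$ the cocycle $\delta_M-\sum\lambda_i\delta_i$ vanishes on $C$.
  As $H^1(G/C,V)=0$, there is a $u\in V$ with
  \[
  \delta_M(g)=\sum_{i=1}^t\lambda_i\delta_i(g)+gu-u\qquad
  \textrm{for all }g\in G.
  \]
  Taking $g\in D$ shows that $u\in U$. An element $g$ lying in all the $M_i$ and
  $M_j'$ satisfies $\delta_i(g)=0$ for all $i$ and fixes every $u_j$. So it
  fixes $u$, and therefore it lies in $M$. Letting $V$ range over the types, we
  have written $D$ as an intersection of maximal subgroups whose indices have
  product at most
  \[
  \prod_V|V|^{t_V+\gamma}\leq\Big(\prod_V|V|^{t_V}\Big)^{\gamma+1}.
  \]

  The chosen cocycles define an affine action of $G$ on $\prod_VV^{t_V}$, in
  which $D$ fixes the origin. It is now enough to show that this action is
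  transitive, for then $\prod_V|V|^{t_V}\leq|G:D|$. We prove transitivity for
  the product over any set of types, by induction on the size of the set.

  Take $V$ in the set with $|G:C_G(V)|$ as large as possible, and keep the above
  notation. The group $C$ induces all translations of $V^t$. Indeed, its image
  is a submodule of $V^t$, and a proper submodule would give an $F$-linear
  relation among the restrictions of $\delta_1,\ldots,\delta_t$. For each other
  type $V'$ in the set, let $R_{V'}$ be the kernel of the action on
  $(V')^{t_{V'}}$, and let $R$ be the intersection of these kernels. By
  induction, it suffices to show that $R\cap C$ still induces all translations
  of $V^t$.

  Suppose not. Then $V$ is isomorphic to a $G$-chief factor of
  $C/(R\cap C)\simeq CR/R$, and hence to a chief factor of some $G/R_{V'}$. The
  chief factors between $R_{V'}$ and $C_G(V')$ are isomorphic to $V'$. So
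  $V\simeq X/Y$ for normal subgroups $X>Y\geq C_G(V')$. Since $X/Y$ is abelian,
  $C_G(V)\geq X>C_G(V')$, against the choice of $V$.
\end{proof}

\section{Solvable linear groups}\label{sec:solv}
In this section we bound $\bb(H)$ by a multiple of the logarithm of the
dimension. We begin with systems of imprimitivity.

\begin{lem}\label{lem:imprim}
  Suppose that $H\leq GL(V)$ permutes the summands of
  $V=V_1\oplus\ldots\oplus V_k$ transitively. Let $L\leq GL(V_1)$ be the group
  induced by the stabilizer of $V_1$. Then $\bb(H)\leq\bb(L)+1+\log k$.
\end{lem}
\begin{proof}
  Let $U=C_V(K)$ with $K\leq H$. Let $\Omega_1,\ldots,\Omega_r$ be those
  $K$-orbits on the summands on which $U$ has a non-zero projection. Choose
  $W_j\in\Omega_j$, and let $U_j\neq 0$ be the fixed space in $W_j$ of the
  stabilizer of $W_j$ in $K$. For $u\in U_j$, let $\hat u$ be the vector whose
  component in $\kappa W_j$ is $\kappa u$ for each $\kappa\in K$, and whose
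  other components are zero. These vectors lie in $U$ and span it.

  Put $a=1+\lfloor\log k\rfloor$. Choose distinct non-empty subsets
  $S_1,\ldots,S_r$ of $\{1,\ldots,a\}$ and non-zero vectors $w_j\in U_j$. Put
  $b=\bb(L)$, and choose $x_{j1},\ldots,x_{jb}\in U_j$ such that every element
  of $H$ which stabilizes $W_j$ and fixes these vectors centralizes $U_j$.
  Define
  \[
  z_l=\sum_{j:\;l\in S_j}\hat w_j\quad(1\leq l\leq a),\qquad
  x_l=\sum_{j=1}^r\hat x_{jl}\quad(1\leq l\leq b).
  \]

  Let $h\in H$ fix these $a+b$ vectors of $U$. A summand belongs to $\Omega_j$
  exactly when $S_j$ is the set of those $l$ for which $z_l$ has a non-zero
  component in it. So $h$ preserves each $\Omega_j$. Given $j$ and
  $\kappa\in K$, we can therefore find $\kappa'\in K$ with
  $h\kappa W_j=\kappa'W_j$. Now $\kappa'^{-1}h\kappa$ stabilizes $W_j$ and fixes
  every $x_l$, so it centralizes $U_j$. Thus $h\kappa u=\kappa'u$ for all
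  $u\in U_j$. It follows that $h$ fixes each $\hat u$, so $h\in C_H(U)$.
\end{proof}

For primitive groups we need two classical results. The first is due to
D.~A.~Suprunenko \cite[\S\S19--20]{sup}, see also \cite{seress}. A primitive
maximal solvable subgroup $L$ of $GL(w,p)$ has normal subgroups
$Z\leq B\leq C\leq L$ with the following properties, for some integers $a,e$
with $ae\mid w$.
\begin{enumerate}
\item $Z$ is the multiplicative group of a subfield of order $p^a$ of the matrix
  algebra, and $|L:C|\leq a$.
\item $B/Z$ is abelian of order $e^2$, and $C/B$ acts on it faithfully and
  completely reducibly.
\end{enumerate}
The second is the theorem of P.~P.~P\'alfy \cite{palfy} and T.~R.~Wolf
\cite{wolf1}: a solvable group acting faithfully and completely reducibly on a
finite module $X$ has order at most $|X|^{9/4}$. Together they give
$|L:Z|\leq ae^{13/2}\leq w^{13/2}$.

\begin{thm}\label{thm:solv}
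  If $H\leq GL(d,p)$ is solvable and irreducible, then
  $\bb(H)\leq 2+\frac{13}2\log d$.
\end{thm}
\begin{proof}
  First let $L\leq GL(w,p)$ be solvable and primitive. It lies in a maximal
  solvable subgroup, which is again primitive. No non-identity element of $Z$
  fixes a non-zero vector, so $|C_L(u)|\leq w^{13/2}$ for every $u\neq 0$. Given
  a closed subspace $U\neq 0$, start with a non-zero vector of $U$. As long as
  the stabilizer of the vectors chosen so far is larger than $C_L(U)$, add a
  vector of $U$ which it does not fix. Each step at least halves the order of
  the stabilizer. Hence $\bb(L)\leq 1+\frac{13}2\log w$.

  For general $H$, choose a system of imprimitivity with $k\geq 1$ summands of
  dimension $w$, where $k$ is as large as possible. The group $L$ of Lemma
  \ref{lem:imprim} is then primitive and $d=kw$, so the result follows from that
  lemma.
\end{proof}

\section{Coprime linear groups}\label{sec:coprime}
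Here we give two bounds which do not depend on the dimension. Throughout, $V$
has characteristic $p$. The following observation was used by Halasi and Podoski
\cite{HP} to construct bases for imprimitive groups.

\begin{lem}\label{lem:shear}
  Let $H\leq GL(V)$ be a $p'$-group and let $x,y\in V$ with $x\neq 0$. Then
  $(x,y)$ and $(x,y+x)$ lie in different $H$-orbits.
\end{lem}
\begin{proof}
  If $hx=x$ and $hy=y+x$, then $h^ny=y+nx$ for all $n$. So $p$ divides the order
  of $h$.
\end{proof}

\begin{thm}\label{thm:nilp}
  If $H\leq GL(V)$ is nilpotent and irreducible, then $\bb(H)\leq 2$.
\end{thm}
\begin{proof}
  Since $O_p(H)=1$, the group $H$ is a $p'$-group. We use induction on $\dim V$.
  Let $U=C_V(K)\neq 0$ with $K\leq H$.

  Suppose first that $H$ is primitive. Then each abelian normal subgroup of $H$
  is cyclic and acts semiregularly on the non-zero vectors. A nilpotent group
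  whose abelian normal subgroups are all cyclic has a cyclic subgroup of index
  at most two \cite[Theorem 5.4.10]{gor}. So the stabilizer of a non-zero vector
  of $U$ has order at most two, and one more vector of $U$ reduces it to
  $C_H(U)$.

  Now let $H$ be imprimitive. Maximal subgroups of $H$ are normal, so there is a
  normal subgroup $H_0$ of prime index $\ell$ and a decomposition
  $V=V_1\oplus\ldots\oplus V_\ell$ into irreducible $H_0$-modules which are
  permuted regularly by $H/H_0$.

  \textbf{Case 1 ($K\not\leq H_0$):} Let $U_1=C_{V_1}(K\cap H_0)$. In the
  notation of the proof of Lemma \ref{lem:imprim}, we have
  $U=\{\hat u\,|\,u\in U_1\}$. By induction there are $x,y\in U_1$ with
  $C_{H_0}(x,y)=C_{H_0}(U_1)$. Let $S=C_H(\hat x,\hat y)$. As $K\leq S$, we have
  $S=K(S\cap H_0)$. The group $S\cap H_0$ centralizes $U_1$ and is normalized by
  $K$, so it centralizes $\kappa U_1$ for every $\kappa\in K$. Hence $S=C_H(U)$.

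  \textbf{Case 2 ($K\leq H_0$):} Now $U=U_1\oplus\ldots\oplus U_\ell$ with
  $U_i=C_{V_i}(K)$, and we may assume that $U_1\neq 0$. By induction there are
  $x_i,y_i\in U_i$ with $C_{H_0}(x_i,y_i)=C_{H_0}(U_i)$, and we can take
  $x_1\neq 0$. Put $x=\sum x_i$ and $y=\sum y_i$. Both pairs $(x,y)$ and
  $(x,y+x_1)$ have stabilizer $C_{H_0}(U)$ in $H_0$.

  Suppose that each of these pairs is fixed by some element outside $H_0$. From
  the first pair we see that all the $(x_i,y_i)$ lie in one $H$-orbit. From the
  second we see that this orbit contains $(x_1,y_1+x_1)$. This contradicts Lemma
  \ref{lem:shear}. So one of the two pairs has its stabilizer inside $H_0$, and
  this stabilizer is then $C_H(U)$.
\end{proof}

\begin{thm}\label{thm:dl}
  If $H\leq GL(V)$ is a solvable $p'$-group of derived length $\ell$, then
  $\bb(H)\leq\ell$.
\end{thm}
\begin{proof}
  Let $U$ be closed and $K=C_H(U)$. For $j=0,\ldots,\ell$ we find
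  $x_1,\ldots,x_j\in U$ such that
  \[
  C_H(x_1,\ldots,x_j)\cap H^{(\ell-j)}\leq K.
  \]
  This is trivial for $j=0$, and the case $j=\ell$ is the theorem.

  Suppose that $x_1,\ldots,x_j$ have been found for some $j<\ell$, and let
  $S\geq K$ be their stabilizer. Put $N=S\cap H^{(\ell-j)}$ and
  $A=S\cap H^{(\ell-j-1)}$. Both are normal in $S$, and $A/N$ is abelian. The
  subspace $Y=C_V(N)$ is $S$-invariant and contains $U$. By Maschke's theorem,
  $Y$ is the direct sum of its homogeneous components for $A$, and $K$ permutes
  these components. For a $K$-orbit $\Omega$ of components, let $Y_\Omega$ be
  their sum. Since $U=C_Y(K)$, we have $U=\bigoplus_\Omega(U\cap Y_\Omega)$.

  Let $x_{j+1}$ be a sum of non-zero vectors, one from each non-zero
  $U\cap Y_\Omega$. This vector is fixed by $K$, so it has a non-zero projection
  to every component in each of these orbits $\Omega$. On a homogeneous
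  component $A$ acts as an abelian group, so an element of $A$ fixing one
  non-zero vector of the component fixes all of them. Hence $C_A(x_{j+1})$
  centralizes $U$, as required.
\end{proof}

\section{Tensor powers of the natural module of
  \texorpdfstring{$SL(2,3)$}{SL(2,3)}}\label{sec:tensor}
Throughout this section $s\geq 3$ is a power of $3$ and $m=s^2$. We construct an
irreducible solvable group with a closed subspace on which an elementary abelian
group of order $3^s$ acts by transvections with a common centre. A single vector
then removes at most a factor $3$ from this group.

Let $W$ be the two-dimensional space of affine functions $\FF 3\to\FF 3$. Define
$c\in SL(W)$ by $(cf)(x)=f(x+1)$. Then $SL(W)=Q\rtimes\langle c\rangle$, where
$Q$ is a quaternion group of order $8$. The group $Q$ is absolutely irreducible
on $W$, and $c$ permutes the three non-identity elements of $Q/Z(Q)$ cyclically.

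Let $V=W^{\otimes m}$. We regard $V$ as the space of those functions
$\FF 3^m\to\FF 3$ which are affine in each variable separately. Consider the
following subgroups of $GL(V)$.
\begin{enumerate}
\item $E=Q\otimes\cdots\otimes Q$. It is absolutely irreducible of order
  $2^{2m+1}$, and its Frattini subgroup is $Z=\{\pm1\}$.
\item $A=\{c^{a_1}\otimes\cdots\otimes c^{a_m}\}$. We identify $A$ with
  $\FF 3^m$, so that $(af)(x)=f(x+a)$ for $a\in A$ and $f\in V$.
\item $P=A\langle\sigma\rangle\simeq C_3\wr C_m$, where $\sigma$ permutes the
  tensor factors cyclically. This is a $2$-generated $3$-group. Its derived
  subgroup is $A_0=\{a\in A\,|\,\sum a_i=0\}$.
\end{enumerate}
The group $P$ normalizes $E$, and we put $H=E\rtimes P$. The quotient $E/Z$ is
the direct sum of $m$ copies of $Q/Z(Q)$, with $a\in A$ acting on the $i$-th
copy as $c^{a_i}$. These are pairwise non-isomorphic irreducible $A$-modules and
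$\sigma$ permutes them transitively. So $E/Z$ is an irreducible $P$-module.

Let $e_1,\ldots,e_s$ be the standard basis of $\FF 3^s$. As $s(s+1)/2\leq m$,
there is a linear map $\varphi:A\to\FF 3^s$ which sends the first $s(s+1)/2$
standard basis vectors of $A$ to the vectors
\begin{equation}\label{eq:dir}
  e_j\quad(1\leq j\leq s),\qquad e_j+e_k\quad(1\leq j<k\leq s),
\end{equation}
and the remaining ones to $0$. We put
\[
K=\ker\varphi\qquad\textrm{and}\qquad U=C_V(K).
\]
Thus $|A:K|=3^s$.

\begin{lem}\label{lem:fixed}
  The space $U$ consists of the functions $f\circ\varphi$ with
  $f:\FF 3^s\to\FF 3$ affine. Consequently $C_A(U)=K$, and $|A:C_A(u)|\leq 3$
  for every $u\in U$.
\end{lem}
\begin{proof}
  The $K$-invariant functions on $\FF 3^m$ are those of the form
  $f\circ\varphi$, where $f$ is any function on $\FF 3^s$. For $w\in\FF 3^s$
  write $(\Delta_wf)(y)=f(y+w)-f(y)$, and put $\Delta_j=\Delta_{e_j}$. A
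  function on $\FF 3$ is affine exactly when its second difference vanishes.
  Therefore $f\circ\varphi\in V$ if and only if $\Delta_w^2f=0$ for all $w$ in
  (\ref{eq:dir}).

  This condition certainly holds if $f$ is affine. Conversely, assume that it
  holds. The operators $\Delta_j$ commute, and
  $\Delta_{e_j+e_k}=\Delta_j+\Delta_k+\Delta_j\Delta_k$. Using
  $\Delta_j^2f=\Delta_k^2f=0$, we get for $j<k$ that
  \[
  0=\Delta_{e_j+e_k}^2f=2\Delta_j\Delta_kf .
  \]
  So $\Delta_j\Delta_kf=0$ for all $j$ and $k$. Each $\Delta_kf$ is thus
  constant, and $f$ is affine.

  If $u=f\circ\varphi$ and $\lambda$ is the linear part of $f$, then $au-u$ is
  the constant function with value $\lambda(\varphi(a))$. Hence
  $C_A(u)=\ker(\lambda\circ\varphi)$, which gives the last two assertions.
\end{proof}

Next we show that the maximal subgroups of $H$ are of almost no help in cutting
$A$ down to $K$.

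\begin{lem}\label{lem:max}
  Every maximal subgroup of $H$ containing $K$ contains $A_0$.
\end{lem}
\begin{proof}
  Let $M\geq K$ be maximal in $H$. Then $Z=\Phi(E)\leq\Phi(H)\leq M$. If
  $E\leq M$, then $M\cap P$ is a maximal subgroup of the $3$-group $P$, so it
  contains $P'=A_0$.

  Otherwise $ME=H$, and $M\cap E=Z$ because $E/Z$ is irreducible. By Sylow's
  theorem $M=x^{-1}ZPx$ for some $x\in E$. For every $\kappa\in K$ we then have
  $x\kappa x^{-1}\kappa^{-1}\in ZP\cap E=Z$, so $K$ centralizes $xZ$.

  On the other hand, no coordinate vanishes identically on $K$. For the
  coordinates sent to $0$ this is clear. For the others it follows from the
  relations $e_j+e_k-(e_j+e_k)=0$, which between them involve every vector in
  (\ref{eq:dir}). Hence $K$ has no non-trivial fixed point on $E/Z$. So $x\in Z$
  and $M=ZP\geq A_0$.
\end{proof}

\begin{thm}\label{thm:tensor}
  Suppose that
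  \[
  C_H(U)=C_H(v_1,\ldots,v_t)\cap M_1\cap\ldots\cap M_r
  \]
  for some vectors $v_i\in V$ and some maximal subgroups $M_j$ of $H$. Then
  $t\geq s-1$.
\end{thm}
\begin{proof}
  Since $K\leq C_H(U)$, each $v_i$ lies in $C_V(K)=U$, and each $M_j$ contains
  $A_0$ by Lemma \ref{lem:max}. So the group $B=A_0\cap C_A(v_1,\ldots,v_t)$ is
  contained in $C_H(U)$. By Lemma \ref{lem:fixed} we have $B\leq K$ and
  $|A:B|\leq 3^{t+1}$. As $|A:K|=3^s$, it follows that $t+1\geq s$.
\end{proof}

Since $\End_H(V)=\FF 3$, the module $V$ is not a $\gamma$-module for any
$\gamma<s-1$. This proves Theorem \ref{thm:module}.

\begin{rem}
  The construction rests on the fact that $c$ has order $3$ but a quadratic
  minimal polynomial. This is the smallest exceptional case in Theorem B of
  P.~Hall and G.~Higman \cite{HH}.
\end{rem}

We now pass to the affine group $G_s=V\rtimes H$.

\begin{cor}\label{cor:affine}
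  The group $G_s$ is $2$-generated and $\log\log|G_s|\leq s^2+2$. The subgroup
  $D=C_H(U)$ is a maximal intersection in $G_s$, and it is not an
  $\eta$-intersection for any $\eta<(s-1)/2$.
\end{cor}
\begin{proof}
  For the generation we use a familiar counting argument. Let $X=N\rtimes Y$,
  where $Y=\langle y_1,y_2\rangle$ and $N$ is an abelian minimal normal subgroup
  whose complements are all conjugate. Each of the $|N|^2$ pairs
  $(n_1y_1,n_2y_2)$ with $n_1,n_2\in N$ generates either $X$ or a complement to
  $N$. There are at most $|N|$ complements, and each contains exactly one such
  pair. So $X$ is $2$-generated. This applies to $H/Z=(E/Z)\rtimes P$. As
  $Z\leq\Phi(H)$, the group $H$ is $2$-generated, and then the argument applies
  to $G_s$.

  Since $m\geq 9$, we have $|H|=2m\cdot12^m\leq 3^{3m}\leq 3^{2^m}=|V|$. Hence
  \[
  |G_s|\leq|V|^2\leq 2^{2^{m+2}}.
  \]

  The maximal subgroups of $G_s$ are the groups $VM$ with $M$ maximal in $H$,
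  and the stabilizers of the points of $V$ in the affine action. The latter have
  index $|V|$. The stabilizer of $0$ is $H$, so $D$ is the intersection of the
  stabilizers of the points of $U$.

  Now write $D$ in any way as an intersection of the stabilizers of points
  $v_1,\ldots,v_t$ and of maximal subgroups $VM_1,\ldots,VM_r$. Intersecting
  with $H$ gives the equation in Theorem \ref{thm:tensor}, so $t\geq s-1$. The
  product of the indices is therefore at least
  $|V|^{s-1}\geq|G_s:D|^{(s-1)/2}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:growth} and
  \ref{thm:positive}}
Let $N$ be an open normal subgroup of a profinite group $G$, and let
$N\leq D\leq G$. Every maximal subgroup containing $D$ contains $N$. So $D$ is a
maximal intersection, or an $\eta$-intersection, in $G$ exactly when $D/N$ is
one in $G/N$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
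  For $s=3,9,27,\ldots$ choose generators $g_s,h_s$ of $G_s$. Let $G$ be the
  closed subgroup of $\prod_sG_s$ generated by $(g_s)_s$ and $(h_s)_s$. In each
  $G_s$ the normal series
  \[
  1\leq V\leq VZ\leq VE\leq VEA\leq G_s
  \]
  has abelian factors, and the three groups $V$, $VE/V$ and $G_s/VE$ are
  nilpotent. So $G$ is a pro-$\{2,3\}$ group of derived length at most five and
  Fitting height at most three. Every $G_s$ is a continuous quotient of $G$. As
  $F(G_s)=V$ and $H$ is not nilpotent, the Fitting height of $G$ is exactly
  three. By Corollary \ref{cor:affine}, no value of $\eta$ serves for all
  maximal intersections in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
  Let $D$ be a maximal intersection of index at most $n$ in a finite solvable
  group $G$, and let $M\geq D$ be maximal. Then $|V_M|=|G:M|\leq n$, so $V_M$
  has dimension at most $\log n$ over its prime field. Theorem \ref{thm:solv}
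  gives $\bb(H_M)\leq 2+\frac{13}2\log\log n$, and the upper bound follows from
  Theorem \ref{thm:red}.

  For the lower bound put $x=\log\log n$. As $\eta(n)\geq 1$, we may assume that
  $x\geq 11$. Let $s\geq 3$ be the largest power of $3$ with $s^2+2\leq x$. Then
  $x<9s^2+2\leq 16s^2$. By Corollary \ref{cor:affine} we have $|G_s|\leq n$ and
  \[
  \eta(n)\geq\frac{s-1}2\geq\frac s3\geq\frac{\sqrt x}{12}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
  We may assume that $G$ is finite. Let $M\geq D$ be a maximal subgroup.

  In the first case $H_M$ is nilpotent, because $F(G)$ centralizes every chief
  factor. So $\bb(H_M)\leq 2$ by Theorem \ref{thm:nilp}.

  In the second case let $p$ be the characteristic of $V_M$. Then $O_{p',p}(G)$
  centralizes $V_M$, so $H_M$ is a $p'$-group. The group $V_M\rtimes H_M$ is a
  quotient of $G$, and $V_M$ is its only non-trivial abelian normal subgroup.
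  Thus $V_M$ is the last non-trivial term of its derived series, and $H_M$ has
  derived length at most $d-1$. So $\bb(H_M)\leq d-1$ by Theorem \ref{thm:dl}.

  In both cases Theorem \ref{thm:red} completes the proof.
\end{proof}

\begin{rem}
  We have not determined the exact order of growth of $\eta(n)$ between the two
  bounds of Theorem \ref{thm:growth}.
\end{rem}

\end{document}
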